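\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathcal V}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2em,itemsep=3pt}

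\title[Knotted magnetohydrostatic equilibria]{Magnetohydrostatic equilibria of any knot type:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas have shown that every knot type is realized by a solid torus carrying a smooth magnetohydrostatic equilibrium with nonvanishing field, nested pressure tori and any prescribed constant positive slope. We give a short self-contained proof of this theorem. We keep their idea of splitting a multiply covered circle into a braid, and replace the analysis. Once the volume constraint is dropped, the linearized equation factors through a first-order operator that intertwines two harmonic oscillators. It can then be inverted by a Galerkin argument which does not distinguish resonant from nonresonant modes. A single Newton iteration, started from a polynomial, produces the equilibrium.
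\end{abstract}
\maketitle

\section{Introduction}

Grad~\cite{Grad} conjectured that smooth plasma equilibria with nested pressure tori are either symmetric or isolated; see~\cite{CDG} for a precise formulation. The first counterexamples in solid tori are due to G\'omez-Serrano, Liehr and Taylor~\cite{GSLT}, who used a Nash--Moser scheme, and to Landreman~\cite{Landreman}, who found closed formulas. Further analytic examples appear in~\cite{ICLT,LS}.

Less is known about knotted domains. Piecewise smooth equilibria with current sheets exist for every knot type~\cite{ELP}, and some of the explicit equilibria in~\cite{IJLCT} have a torus knot as their axis. Smooth equilibria of arbitrary knot type were constructed by Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas~\cite{EPP}. To our knowledge theirs is the only available proof, and the purpose of this article is to give a simpler one.

By an equilibrium in a bounded domain $\Omega\subset\R^3$ we mean a field $B$ and a pressure $P$ such that
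\begin{equation}\label{mhs}
\Div B=0,\qquad (\curl B)\times B=\nabla P\quad\text{in }\Omega,\qquad B\cdot n=0\quad\text{on }\partial\Omega,
\end{equation}
where $n$ is the unit normal. The result to be proved is the main theorem of~\cite{EPP}. We put $\T=\R/2\pi\Z$.

\begin{theorem}\label{main}
Let a knot type and a real number $\kappa>0$ be given. There exist a smoothly embedded solid torus $\Omega$ of that knot type and a solution $(B,P)$ of~\eqref{mhs}, of class $C^\infty(\overline\Omega)$ and with $B$ nowhere zero on $\overline\Omega$, such that:
\begin{enumerate}
\item $P>0$ in $\Omega$ and $P=0$ on $\partial\Omega$. The critical points of $P$ form one embedded core curve, along which the normal Hessian is negative definite. Every other nonempty level set is an embedded torus.
\item Each of these tori has smooth coordinates $(\Theta,\zeta)\in\T^2$ in which
\[
B=\omega\,(\partial_\Theta+\kappa\,\partial_\zeta),
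\]
where $\omega=\omega(P)>0$ is a smooth function of the pressure.
\end{enumerate}
\end{theorem}

As in~\cite{EPP}, the coordinate circles of $\Theta$ are meridians and those of $\zeta$ are longitudes, and there is no arithmetic condition on $\kappa$.

The proof in~\cite{EPP} starts from an exact axisymmetric equilibrium of constant slope, which is obtained in~\cite{PSS} by a separate Nash--Moser argument. The linearized problem is transplanted to $S^2\times S^1$ and split along a band of nearly resonant modes. It is solved through an augmented variational problem, whose coercivity needs a delicate estimate for solenoidal fields. A second linear analysis, uniform in the thickness of the torus, provides a kernel element that braids the axis, and Hamilton's implicit function theorem integrates it.

We need none of these steps. The reference equilibrium and the kernel element are replaced by two polynomials. Coercivity comes down to the positivity of one explicit $4\times4$ matrix and an elementary inequality. The one iteration that remains is carried out in full. Apart from Alexander's theorem on braids, we use only textbook facts about $C^s$ norms and Hermite functions.

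Several ideas are taken from~\cite{EPP}. The most important is to deform an $N$-fold covering immersion until its axis becomes a closed braid, and then to restrict to a thin tube. We also owe to that paper the removal of frequencies from a braid by a unimodular factor, the use of the radial displacement to control resonances, and the observation that large $N$ gives coercivity. Our equation comes from the variational principle of Kruskal and Kulsrud~\cite{KK}, and its linearization is a form of the energy principle~\cite{BFKK,GJ}. Lemma~\ref{axis} is the classical magnetic well of a circular tokamak~\cite{Mercier,SY}, and near-axis expansions like that of Proposition~\ref{formal} are standard~\cite{Mercier,Weitzner}. A coercive second variation was combined with a Nash--Moser iteration by Buffoni and Wahl\'en~\cite{BW}, and recently by Nilsson, Wahl\'en and Weber~\cite{NWW} for Diophantine tori in a slab. The iteration with an approximate inverse follows Moser~\cite{Moser} and Zehnder~\cite{Zehnder}. What we believe to be new is the factorization in Proposition~\ref{lin}, valid across the axis and away from solutions, together with its inversion in Section~\ref{S:linear}.

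\begin{remark}
The paper~\cite{EPP} also contains a corollary on families with trivial symmetry group, and a result of finite regularity with nonconstant slope. We do not reprove these two complements.
\end{remark}

After an outline in Section~\ref{S:ideas}, we set up and linearize the equation in Section~\ref{S:nonlinear}. Section~\ref{S:formal} constructs approximate solutions and Section~\ref{S:linear} inverts the linear operator. Section~\ref{S:braid} chooses the braid and runs the iteration, and Section~\ref{S:proof} concludes.

\section{Ideas of the proof}\label{S:ideas}

\noindent\emph{The unknown.} We look for an immersion of the form
\[
\Phi(y,Z)=\bigl((1+X_1)\cos Z,\ (1+X_1)\sin Z,\ X_2\bigr),
\]
where $y$ lies in a small disk, $Z\in\R/2\pi N\Z$, and $X(y,Z)\in\R^2$ is close to $y$. The magnetic field is the image of $b/\rho$. Here $b=\partial_Z+\iota\partial_\theta$, with $\theta=\arg y$ and $\iota=1/(\kappa N)$, and $\rho$ is the Jacobian of $\Phi$. This field is solenoidal for every $X$. We prescribe the pressure to be a constant minus $c|y|^2/2$. Force balance is then a system $\FF(X)=0$ of two equations for the two components of $X$.

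\medskip\noindent\emph{The linearized problem.} Write a variation of $X$ as $v\cdot\nabla X$, and let $D$ be the Lie derivative along $b$. Up to a sign and an error proportional to $\FF(X)$, the derivative of $\FF$ is
\[
Lv=T^*ATv-j_0JDv,\qquad Tv=(Dv,\,-\Div v,\,y\cdot v),
\]
where $A$ is a symmetric matrix field, $j_0$ is a constant and $J$ is the rotation by $\pi/2$. Since the pressure is ours to choose, we take $c$ small enough that $A$ is positive definite near the axis. For small $\iota$ the term $j_0JD$ is a perturbation, so $\langle Lv,v\rangle$ controls $\norm{Tv}_{L^2}^2$.

Two properties of $T$ do the rest. First, the last two components of $Tv$ determine the angular derivative of $v$. Hence $Tv$ controls $v$ with the loss of one derivative, modulo a trivial kernel, and no small divisor appears. Second, $T$ intertwines the harmonic oscillator $-\Delta+|y|^2$ with the same operator plus a constant symmetric matrix. On the whole plane, the energy estimate therefore passes to all Hermite--Sobolev norms.

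\medskip\noindent\emph{The knot.} Matching powers of $y$, we find an axisymmetric polynomial $X_*$ that solves the equation to a high order $M$. In the same way we find a polynomial $Y$ that solves the linearized equation to order $M$ and restricts to the desired braid at $y=0$. The error of $X_*+tY$ is $O(t^2)$ on the tube $|y|\le t^{2/M}$. Newton's method removes this error on a tube of half that radius, with a correction of size $o(t)$, which cannot undo the braid.

\section{The nonlinear problem}\label{S:nonlinear}

Fix an integer $N\ge2$ and a number $\iota>0$, and set
\[
c=\iota^2/2,\qquad \T_N=\R/2\pi N\Z,\qquad K_r=\{(y,Z)\in\R^2\times\T_N:|y|\le r\},\qquad \varrho=|y|^2/2 .
\]
We always take $r\le1$. On $\R^2\times\T_N$ the operators $\nabla,\Div,\curl,\Delta$ act in $y$ alone, so $\curl$ is a scalar. We write $J(a_1,a_2)=(-a_2,a_1)$, $a\wedge a'=Ja\cdot a'$ and $\partial_\theta=Jy\cdot\nabla$. A \emph{planar field} is a vector field $v_1\partial_1+v_2\partial_2$ with coefficients depending on $(y,Z)$.

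Let $b=\partial_Z+\iota\partial_\theta$, and let $D$ be the Lie derivative along $b$. Thus $D\phi=b(\phi)$ for functions, and $Dv=[b,v]=b(v)-\iota Jv$ for planar fields, where $b(v)$ is taken componentwise. The operator $D$ commutes with $\nabla,\Div,\curl,J$ and with the products $y\,\cdot$ and $y\,\wedge$. For a one-form $\alpha$ put $\alpha^\perp=(\alpha(\partial_1),\alpha(\partial_2))$. Cartan's formula gives
\begin{equation}\label{cartan}
(b\ctr d\alpha)^\perp=D\alpha^\perp-\nabla\bigl(\alpha(b)\bigr).
\end{equation}

We call a smooth map $X:K_r\to\R^2$ \emph{admissible} if $R:=1+X_1>0$ and $\det\nabla X>0$. Then $\Phi=(R\cos Z,R\sin Z,X_2)$ is an immersion. We introduce the induced metric, its volume density and two one-forms:
\[
G=dX_1^2+dX_2^2+R^2dZ^2,\qquad \rho=R\det\nabla X,\qquad H=\rho^{-1}G(b,\cdot),\qquad F=b\ctr dH+c\rho\,d\varrho .
\]
Since $F(b)=0$, the form $F$ vanishes if and only if $\FF(X):=F^\perp$ does. By~\eqref{cartan},
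\begin{equation}\label{F}
\FF(X)=Dh-\nabla e+c\rho y,\qquad h:=H^\perp=\frac1\rho\sum_{i=1}^2b(X_i)\nabla X_i,\qquad e:=H(b)=\frac{R^2+|b(X)|^2}\rho .
\end{equation}
With $j:=\curl h$, it follows that
\begin{equation}\label{curlF}
\curl\FF(X)=Dj-c\,\partial_\theta\rho,\qquad y\wedge\FF(X)=D(y\wedge h)-\partial_\theta e .
\end{equation}
In particular, $y\wedge\FF(X)$ has zero mean on each torus $|y|=\text{const}$.

\begin{proposition}\label{equil}
Let $X$ be admissible on $K_r$ with $\FF(X)=0$, and suppose that $\Phi$ is injective on $K_r$. Then
\[
B=\Phi_*(b/\rho),\qquad P\circ\Phi=c\,(r^2-|y|^2)/2
\]
define a smooth solution of~\eqref{mhs} on $\overline\Omega=\Phi(K_r)$. The field $B$ is nowhere zero, and properties \textnormal{(i)} and \textnormal{(ii)} of Theorem~\ref{main} hold with $\kappa=1/(\iota N)$.
\end{proposition}

\begin{proof}
The Euclidean volume pulls back to $\rho\,dy\,dZ$ and $b$ preserves $dy\,dZ$, so $\Div B=0$. The one-form $B^\flat$ pulls back to $H$. Hence $((\curl B)\times B)^\flat=B\ctr dB^\flat$ pulls back to $\rho^{-1}b\ctr dH=-c\,d\varrho$, which is the force balance. As $b$ is nowhere zero and $b(\varrho)=0$, only (ii) remains to be checked.

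We use Hamada's construction~\cite{Hamada}. Fix a torus $|y|=\text{const}>0$, and expand functions on it in the modes $e^{\ii(n\theta+mZ)}$, $(n,m)\in\Z\times N^{-1}\Z$. By~\eqref{curlF}, $(m+\iota n)j_{nm}=cn\rho_{nm}$. Define $u$ by
\[
u_{nm}=\frac{j_{nm}}{\ii cn}\quad(n\ne0),\qquad u_{0m}=\frac{\rho_{0m}}{\ii m}\quad(m\ne0),\qquad u_{00}=0.
\]
This function is real and smooth, and $Du=\rho-\bar\rho$, where $\bar\rho=\rho_{00}>0$. The map
\[
(\theta,Z)\longmapsto(\Theta,N\zeta):=(\theta+\iota u/\bar\rho,\ Z+u/\bar\rho)
\]
is homotopic to the identity and has Jacobian $1+Du/\bar\rho=\rho/\bar\rho>0$. It is therefore a diffeomorphism. In the new angles $b/\rho=(\iota/\bar\rho)(\partial_\Theta+(\iota N)^{-1}\partial_\zeta)$. Finally, $\bar\rho$ is a smooth even function of $|y|$, hence a smooth function of $P$.
\end{proof}

We now linearize. Given an admissible $X$, define
\begin{equation}\label{paw}
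p=J\int_0^1(\nabla j)(\tau y,Z)\,d\tau,\qquad a=Dp-c\nabla\rho,\qquad w=\int_0^1\tau\,(\Div a)(\tau y,Z)\,d\tau,
\end{equation}
and $j_X=j(0,0)$. Identify $q\in\R^3$ with the vector $q_1\partial_1+q_2\partial_2+q_3b$, and let $A_X$ be the symmetric $4\times4$ matrix field of the quadratic form
\begin{equation}\label{A}
(q,f)\longmapsto\rho^{-1}G(q,q)+2f\,(p_1q_1+p_2q_2+c\rho q_3)+wf^2 .
\end{equation}
The operator $T$ and its formal adjoint with respect to $dy\,dZ$ are
\[
Tv=(Dv,-\Div v,y\cdot v),\qquad T^*(\alpha,\beta,\phi)=-D\alpha+\nabla\beta+\phi y .
\]

\begin{proposition}\label{lin}
If $X$ is admissible on $K_r$ and $v$ is a planar field, then
\[
\FF'(X)[v\cdot\nabla X]=-T^*A_XTv+j_XJDv+E,\qquad \norm{E}_{C^0(K_r)}\le C\norm{\FF(X)}_{C^2(K_r)}\norm{v}_{C^1(K_r)},
\]
where $C$ depends only on $N$ and $\iota$.
\end{proposition}

\begin{proof}
Put $f=y\cdot v$ and $q=Dv-(\Div v)b$, so that $Tv=(q,f)$, and let $\alpha=\rho^{-1}G(q,\cdot)$. The variation $\dot X=v\cdot\nabla X$ is that obtained by composing $\Phi$ with the flow of $v$. Hence $\dot G=\LL_vG$ and $\dot\rho=\Div(\rho v)$, which gives $\dot H=\LL_vH+\alpha$. Moreover,
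\[
b\ctr\LL_vdH=\LL_v(F-c\rho\,d\varrho)+Dv\ctr dH,\qquad (Dv\ctr dH)^\perp=jJDv .
\]
Using~\eqref{cartan} and $\LL_vd\varrho=df$, we obtain
\begin{equation}\label{dF}
\dot\FF=D\alpha^\perp-\nabla\bigl(\alpha(b)\bigr)+jJDv-c\rho\nabla f+c\rho(\Div v)y+(\LL_vF)^\perp .
\end{equation}
By~\eqref{paw}, $j=j(0,Z)+y\wedge p$. The identity $(y\wedge p)J\xi=(y\cdot\xi)p-(p\cdot\xi)y$, applied to $\xi=Dv$, yields
\[
(y\wedge p)JDv-c\rho\nabla f=D(fp)-\nabla(c\rho f)-(p\cdot Dv)y-fa .
\]
Every planar field satisfies $a+y\cdot\nabla a=y\Div a+J\nabla(y\wedge a)$. For our field $a$, formula~\eqref{curlF} gives $y\wedge a=\curl\FF-(\curl\FF)(0,Z)$. Integrating along rays, we find
\[
a=wy+a',\qquad a':=\int_0^1(J\nabla\curl\FF)(\tau y,Z)\,d\tau .
\]
Thus~\eqref{dF} becomes
\[
\dot\FF=D(\alpha^\perp+fp)-\nabla\bigl(\alpha(b)+c\rho f\bigr)-(p\cdot Dv-c\rho\Div v+wf)\,y+j_XJDv+E,
\]
where $E=(\LL_vF)^\perp-fa'+(j(0,Z)-j_X)JDv$. The first three terms add up to $-T^*A_XTv$. The bound for $E$ follows because $(\LL_vF)^\perp=v\cdot\nabla\FF+\sum_i\FF_i\nabla v_i$ and $\partial_Zj(0,Z)=(\curl\FF)(0,Z)$.
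\end{proof}

\section{The reference map and its first variation}\label{S:formal}

In this section $O(|y|^k)$ denotes a smooth function whose Taylor expansion in $y$ has no terms of degree less than $k$. The \emph{frequencies} of a function on $\T_N$ are the numbers $m\in N^{-1}\Z$ for which its Fourier coefficient at $e^{\ii mZ}$ is nonzero.

\begin{proposition}\label{formal}
Let $M\ge3$ be an integer with $\iota M\le1$, and let $\gamma:\T_N\to\R^2$ be a trigonometric polynomial with no frequency in $[-1,1]$. There are a polynomial map $X_*(y)=y+O(|y|^2)$, independent of $Z$, and a smooth map $Y(y,Z)$, polynomial in $y$, such that
\[
\FF(X_*)=O(|y|^M),\qquad \FF'(X_*)Y=O(|y|^M),\qquad Y(0,Z)=\gamma(Z).
\]
\end{proposition}

\begin{proof}
Let $X=y+O(|y|^2)$ be independent of $Z$, and let $V(y,Z)$ be a homogeneous polynomial of degree $k\ge1$ in $y$. By~\eqref{F}, the first variations in the direction $\dot X=V$ are
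\begin{gather*}
\dot\rho=\Div V+O(|y|^k),\qquad \dot e=-\Div V+O(|y|^k),\\
\dot h=DV+2\iota JV+\iota\nabla(y\wedge V)-\iota(\Div V)Jy+O(|y|^{k+1}).
\end{gather*}
Since $\curl J=\Div$ and $\Div(y\Div V)=(k+1)\Div V$, we get
\begin{equation}\label{dj}
\curl\dot h=D\curl V-\iota(k-1)\Div V+O(|y|^k),
\end{equation}
and therefore
\begin{equation}\label{lead}
\begin{aligned}
\dot\FF&=\nabla\Div V+O(|y|^{k-1}),\\
\curl\dot\FF&=D^2\curl V-\bigl(\iota(k-1)D+c\,\partial_\theta\bigr)\Div V+O(|y|^k).
\end{aligned}
\end{equation}
If $k\ge2$, the same formulas hold for the full increments from $X$ to $X+V$. Indeed, the terms nonlinear in $V$ are $O(|y|^{2k-2})$ in $\rho$ and $e$, and $O(|y|^{2k-1})$ in $h$.

Say that a planar field $g$ has \emph{level} $k$ if $g=O(|y|^{k-2})$ and $\curl g=O(|y|^{k-1})$. Level $1$ is no condition. If $g$ has level $k$, we try to choose $V$ so that $g+\dot\FF$ has level $k+1$. The polynomials $\Div V$ and $\curl V$, of degree $k-1$, can be prescribed freely, because $\Delta$ maps homogeneous polynomials of degree $k+1$ onto those of degree $k-1$. The part of $g$ of degree $k-2$ is curl-free, hence a gradient, and we cancel it by the choice of $\Div V$. (For $k=1$ we take $\Div V=0$.) By~\eqref{lead}, it remains to solve
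\begin{equation}\label{coh}
D^2\curl V=\psi,
\end{equation}
where $\psi$ is the part of degree $k-1$ of $(\iota(k-1)D+c\,\partial_\theta)\Div V-\curl g$.

To construct $X_*$, start from $X=y$ and take $g=\FF(X)$. Nothing depends on $Z$, so $D=\iota\partial_\theta$ on functions and $\curl g=\partial_\theta(\iota j-c\rho)$. In particular $\FF(y)$ has level $2$. At every step $\psi$ lies in the range of $\partial_\theta$, on which $D^2$ is invertible. The steps $k=2,\dots,M+1$ give $X_*$.

To construct $Y$, start from $Y=\gamma$ and take $g=\FF'(X_*)Y$. The coefficients of $\FF'(X_*)$ do not depend on $Z$, so only the frequencies $m$ of $\gamma$ ever occur. On polynomials of degree at most $M$ with these frequencies, the eigenvalues of $D$ are $\ii(m+\iota n)$ with $|m|>1\ge\iota|n|$. Thus~\eqref{coh} is solvable, and the steps $k=1,\dots,M+1$ give $Y$.
\end{proof}

\begin{lemma}\label{axis}
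We have $j_{X_*}=2\iota$. On the axis $y=0$, the matrix $A_{X_*}$ is the constant matrix $A_0$ of the quadratic form
\begin{equation}\label{A0}
|q|^2+2\iota fq_2+\iota^2fq_3+\bigl(\tfrac32-\tfrac34\iota^2\bigr)\iota^2f^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $X_*=y+Q+O(|y|^3)$ with $Q$ quadratic. For the map $X=y$ one has $h=\iota Jy/(1+y_1)$, whose curl is $\iota(2-3y_1)+O(|y|^2)$. So for $X_*$, by~\eqref{dj},
\begin{equation}\label{first}
j=\iota\,(2-3y_1+\partial_\theta\curl Q-\Div Q)+O(|y|^2),\qquad \rho=1+y_1+\Div Q+O(|y|^2).
\end{equation}
Since $X_*$ is independent of $Z$, we have $H=h\cdot dy+(R^2/\rho)\,dZ$, and so $\FF=(c\rho-\iota j)y-\nabla(R^2/\rho)$. This is $O(|y|^3)$, and $c\rho-\iota j=-\frac32\iota^2$ at $y=0$. Hence $R^2/\rho=1-\frac34\iota^2|y|^2+O(|y|^3)$, that is,
\begin{equation}\label{second}
\rho=1+2y_1+y_1^2+2Q_1+\tfrac34\iota^2|y|^2+O(|y|^3).
\end{equation}
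Next, $\partial_\theta(\iota j-c\rho)=\curl\FF=O(|y|^2)$ shows that $j=2\iota+\iota y_1+O(|y|^2)$. Comparison with~\eqref{first} gives $\Div Q=y_1$ and $\curl Q=5y_2$. Therefore $\Delta Q_1=\partial_1\Div Q-\partial_2\curl Q=-4$, and~\eqref{second} yields $\Delta\rho(0)=-6+3\iota^2$.

At $y=0$ we have $G(q,q)=|q|^2$, $\rho=1$ and $p=J\nabla j=(0,\iota)$. Also $\Div Dp=\iota\partial_\theta\Div p$ vanishes there, so $w=-\frac c2\Delta\rho=\frac32\iota^2-\frac34\iota^4$. Substitution in~\eqref{A} gives~\eqref{A0}.
\end{proof}

\section{Inverting the linear operator}\label{S:linear}

We work on all of $\R^2\times\T_N$, with smooth functions that decay rapidly in $y$ together with their derivatives. We denote the $L^2$ norm and inner product by $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$, and the $C^s$ norm by $|\cdot|_s$. Set
\[
\Lambda^2=1-\partial_Z^2-\Delta+|y|^2,\qquad \norm{u}_s=\norm{\Lambda^su},
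\]
with $\Lambda$ acting componentwise. The eigenfunctions of $\Lambda^2$ are Hermite functions times $e^{\ii mZ}$, and the eigenvalues are at least $3$ and tend to infinity. For integers $s\ge0$, the norm $\norm{u}_s$ is equivalent to $\sum_{|\alpha|+|\beta|\le s}\norm{y^\alpha\partial^\beta u}$, where $\partial$ includes $\partial_Z$.

Let $\GG$ be the space of rapidly decaying planar fields of the form $\phi(|y|)Jy$. Both $T$ and $D$ vanish on $\GG$. Its orthogonal complement $\VV$, among rapidly decaying planar fields, consists of those $v$ for which $y\wedge v$ has zero mean on each torus $|y|=\text{const}$. The powers of $\Lambda$ commute with rotations and reflections of $y$ and with translations of $Z$. Hence they commute with $D$ and preserve $\GG$ and $\VV$.

\begin{proposition}\label{inverse}
Assume $\iota\le10^{-3}$. Let $j_0\in\R$, and let $A$ be a smooth symmetric matrix field, equal to $A_0$ outside $K_1$, such that
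\begin{equation}\label{near}
|A-A_0|_0+|j_0-2\iota|\le\iota^2/40 .
\end{equation}
Put $L=T^*AT-j_0JD$. For every $g\in\VV$ there is $v\in\VV$ with $Lv=g$ and
\begin{equation}\label{tame}
\norm{v}_{s-1}\le C_s\bigl(\norm{g}_{s+1}+|A|_s\norm{g}_1\bigr),\qquad s=0,2,4,\dots
\end{equation}
The constant $C_s$ depends only on $s$, $N$, $\iota$ and an upper bound for $|A|_1$.
\end{proposition}

The proof rests on the following two inequalities.

\begin{lemma}\label{two}
Every rapidly decaying planar field satisfies
\begin{equation}\label{kink}
|\langle JDv,v\rangle|\le2\norm{Dv}\,\norm{\Div v}^{1/2}\norm{y\cdot v}^{1/2}.
\end{equation}
If $v\in\VV$, then also
\begin{equation}\label{recover}
\norm{v}\le C\norm{Tv}_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $f=y\cdot v$, and let $\mathcal Rv=\partial_\theta v-Jv$ be the Lie derivative of $v$ along rotations. A direct computation gives
\begin{equation}\label{rot}
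J\mathcal Rv=\nabla f-y\Div v .
\end{equation}
Decompose $v$ into complex modes on which $\mathcal R=\ii n$ and $\partial_Z=\ii m$, so that $D=\ii(m+\iota n)$. The operators $J$, $D$, $\Div$ and $y\,\cdot$ respect this orthogonal decomposition. We claim that every mode satisfies
\begin{equation}\label{mode}
|\langle Jv,v\rangle|\le2\norm{v}\,\norm{\Div v}^{1/2}\norm{f}^{1/2}.
\end{equation}
If $n\ne0$, pairing~\eqref{rot} with $v$ and integrating by parts gives $|\langle Jv,v\rangle|\le2\norm{\Div v}\norm{f}$. The geometric mean of this bound and the trivial bound $\norm{v}^2$ gives~\eqref{mode}. If $n=0$, let $v^r$ be the radial part of $v$. It is curl-free, with $\Div v^r=\Div v$ and $|y||v^r|=|f|$. By Heisenberg's inequality,
\begin{equation}\label{heis}
\norm{v^r}^2\le\norm{\nabla v^r}\,\norm{|y|v^r}=\norm{\Div v}\,\norm{f}.
\end{equation}
As $|\langle Jv,v\rangle|\le2\norm{v}\norm{v^r}$, the claim follows in this case too. Multiplying~\eqref{mode} by $|m+\iota n|$ and summing with H\"older's inequality, we obtain~\eqref{kink}.

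For~\eqref{recover}, the modes with $n\ne0$ are controlled by $\norm{\mathcal Rv}\le C\norm{Tv}_1$, in view of~\eqref{rot}. Those with $n=0$ and $m\ne0$ are controlled by $N\norm{Dv}$. The mode $n=m=0$ of a field in $\VV$ is radial, so~\eqref{heis} applies to it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inverse}]
We begin with coercivity. Write $Tv=(q,f)$ and $\phi=\iota f$. Since $0.8\,q_2^2+2q_2\phi+1.29\,\phi^2\ge0$ and $\iota\le10^{-3}$, the form~\eqref{A0} is at least $\frac15(|q|^2+\phi^2)$. By~\eqref{kink},
\[
2\iota\,|\langle JDv,v\rangle|\le4\sqrt\iota\,\norm{Dv}\,\norm{q_3}^{1/2}\norm{\phi}^{1/2}\le2\sqrt\iota\,\bigl(\norm{q}^2+\norm{\phi}^2\bigr),
\]
and $2\sqrt\iota<\frac1{10}$. Thus $\langle Lv,v\rangle\ge\frac{\iota^2}{10}\norm{Tv}^2$ when $(A,j_0)=(A_0,2\iota)$. Since~\eqref{kink} also gives $|\langle JDv,v\rangle|\le2\norm{Tv}^2$, assumption~\eqref{near} implies that in general
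\begin{equation}\label{coercive}
\langle Lv,v\rangle\ge\tfrac{\iota^2}{20}\norm{Tv}^2 .
\end{equation}

Next, the identities $\Div(|y|^2v)=|y|^2\Div v+2y\cdot v$ and $\Delta(y\cdot v)=y\cdot\Delta v+2\Div v$ show that
\[
T\Lambda^2=\tL^2T,\qquad \tL^2:=\Lambda^2+\mathsf E,\qquad \mathsf E(q_1,q_2,q_3,f):=(0,0,-2f,-2q_3).
\]
The constant matrix $\mathsf E$ is symmetric and has norm $2$, while $\Lambda^2\ge3$. So $\tL^2$ is positive and self-adjoint, and $\norm{\tL^su}$ is equivalent to $\norm{u}_s$ for each real $s$. On eigenfunctions of $\Lambda$, and hence on their finite sums, we have $T\Lambda^s=\tL^sT$.

Let $\VV_k\subset\VV$ be the finite-dimensional space spanned by the eigenfunctions with eigenvalue at most $k$. By~\eqref{coercive} and~\eqref{recover}, there is a unique $v\in\VV_k$ such that $Lv-g$ is orthogonal to $\VV_k$. Let $s\ge0$ be even, and put $u=Tv$ and $v_s=\Lambda^sv$, so that $Tv_s=\tL^su$. By~\eqref{recover},
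\begin{equation}\label{vs}
\norm{v}_{s-1}=\norm{\Lambda^{-1}v_s}\le C\norm{\tL^{-1}Tv_s}_1\le C\norm{Tv_s}.
\end{equation}
Testing the equation with $\Lambda^{2s}v\in\VV_k$ gives
\[
\langle Lv_s,v_s\rangle=\langle\Lambda^{s+1}g,\Lambda^{-1}v_s\rangle-\langle[\tL^s,A]u,Tv_s\rangle .
\]
Together with~\eqref{coercive} and~\eqref{vs}, this yields
\begin{equation}\label{energy}
\norm{u}_s\le C_s\bigl(\norm{g}_{s+1}+\norm{[\tL^s,A]u}\bigr).
\end{equation}
In particular $\norm{u}\le C\norm{g}_1$. For $s\ge2$, the operator $\tL^s$ is a linear combination of terms $y^\alpha\partial^\beta$ with $|\alpha|+|\beta|\le s$, and the coefficients are scalar when $|\alpha|+|\beta|>s-2$. Leibniz's rule and interpolation therefore give
\[
\norm{[\tL^s,A]u}\le C_s\sum_{l=1}^s|A|_l\norm{u}_{s-l}\le C_s\bigl(|A|_1\norm{u}_{s-1}+|A|_s\norm{u}\bigr).
\]
We absorb the first term in~\eqref{energy} by using $\norm{u}_{s-1}\le\varepsilon\norm{u}_s+C_{s,\varepsilon}\norm{u}$. With~\eqref{vs}, this proves~\eqref{tame} uniformly in $k$.

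By compactness, a subsequence of these approximations converges in every norm $\norm{\cdot}_s$ to some $v\in\VV$. The limit satisfies~\eqref{tame}, and $Lv-g$ is orthogonal to $\VV$. It is also orthogonal to $\GG$, because $L$ is symmetric and vanishes on $\GG$. Hence $Lv=g$.
\end{proof}

\section{The braid and the Newton iteration}\label{S:braid}

An \emph{$N$-braid} is a smooth map $\gamma:\T_N\to\R^2$ such that, for each $Z$, the points $\gamma(Z+2\pi k)$, $0\le k<N$, are distinct. This condition is open in $C^0$. The curve
\[
Z\longmapsto\bigl((1+t\gamma_1)\cos Z,\ (1+t\gamma_1)\sin Z,\ t\gamma_2\bigr)
\]
is then a knot whenever $t>0$ and $1+t\gamma_1>0$. Its type does not depend on $t$ and is invariant under homotopies through $N$-braids. Alexander's theorem~\cite{Alexander} states that every knot type arises in this way for some $N$. Adding a strand with one crossing does not change the knot, so all larger values of $N$ are possible too. The next lemma is a variant of a device from~\cite{EPP}.

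\begin{lemma}\label{braid}
Every $N$-braid is homotopic, through $N$-braids, to a trigonometric polynomial with no frequency in $[-1,1]$.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\C$. By approximation, we may assume that $\gamma$ is a trigonometric polynomial, with frequencies in $[-m_0,m_0]$. Take an integer $\ell>m_0+1$. The factor $e^{\ii\tau\sin\ell Z}$ is unimodular and $2\pi$-periodic, so $e^{\ii\tau\sin\ell Z}\gamma$ is an $N$-braid for all $\tau\in\R$. The mean of this factor is the Bessel function of order zero evaluated at $\tau$, and we choose $\tau$ to be one of its zeros. The frequencies of the factor are then nonzero multiples of $\ell$, so the product has none in $[-1,1]$. A long enough partial sum of its Fourier series is the required braid.
\end{proof}

We now correct the approximate solution. No effort is made to optimize the exponents.

\begin{proposition}\label{newton}
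Let $M=16000$ and $\iota M\le1$, and let $X_*,Y$ be as in Proposition~\ref{formal}. For all sufficiently small $t>0$ there is an admissible smooth map $X$ on $K_{\delta/2}$, with $\delta=t^{2/M}$, such that
\[
\FF(X)=0,\qquad \norm{X-X_*-tY}_{C^1(K_{\delta/2})}\le Ct^{19/16}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the correction.} Fix $0<\sigma<1$ such that $X_*$ is admissible and $|A_{X_*}-A_0|\le\iota^2/80$ on $K_\sigma$. This is possible by Lemma~\ref{axis}. Fix a cutoff $0\le\chi\le1$, supported in the interior of $K_\sigma$ and equal to $1$ on $K_{\sigma/2}$. In this proof $|\cdot|_s$ is the norm of $C^s(K_\sigma)$, functions supported in $K_\sigma$ are extended by zero, and constants are independent of $t$ and of the step of the iteration.

Let $\UU$ be the set of smooth maps in a small ball around $X_*$ for the norm $|\cdot|_{10}$. The functions $\rho$, $h$, $e$ and $G$ depend smoothly on $(y,X,\partial X)$, and~\eqref{paw} is linear in $(h,\rho)$. The usual product and composition estimates thus give
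\[
|\FF(X)|_s\le C_s|X|_{s+2},\qquad |A_X|_s\le C_s|X|_{s+5}\qquad(X\in\UU),
\]
where we have used that $|X|_0$ is bounded below on $\UU$. If the ball is small enough, every $X\in\UU$ is admissible, and the coefficients $A=A_0+\chi(A_X-A_0)$ and $j_0=j_X$ satisfy~\eqref{near}.

Given $X\in\UU$ and $g\in\VV$ supported in $K_\sigma$, let $v$ be the solution provided by Proposition~\ref{inverse} for these coefficients, and set $W=\chi\,v\cdot\nabla X$. By Sobolev embedding, $|v|_s\le C_s\norm{v}_{s+2}$. Applying~\eqref{tame} with the even index $s+3$ or $s+4$, we obtain
\begin{equation}\label{W}
|v|_1+|W|_0\le C|g|_6,\qquad |W|_s\le C_s\bigl(|g|_{s+5}+|X|_{s+9}|g|_5\bigr).
\end{equation}
On $K_r$ with $r\le\sigma/2$ we have $\chi=1$, so Proposition~\ref{lin} gives
\begin{equation}\label{approx}
\norm{\FF'(X)W+g}_{C^0(K_r)}\le C\norm{\FF(X)}_{C^2(K_r)}|g|_6 .
\end{equation}

\medskip\noindent\emph{Step 2: the scheme.} Let $S_\lambda$, $\lambda\ge1$, be the standard smoothing operators by convolution. For $k\le s$ they satisfy
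\[
|S_\lambda W|_s\le C_s\lambda^{s-k}|W|_k,\qquad |W-S_\lambda W|_k\le C_s\lambda^{k-s}|W|_s .
\]
Define
\[
\lambda_0=t^{-1/16}=\delta^{-500},\qquad \lambda_{n+1}=\lambda_n^{3/2},\qquad r_n=\tfrac12(1+2^{-n})\delta .
\]
We take $t$ so small that $\delta\le\sigma/2$. Choose cutoffs $0\le\chi_n\le1$, depending only on $|y|$, supported in $K_{r_n}$ and equal to $1$ on $K_{r_{n+1}}$, with $|\chi_n|_s\le C_s(2^n/\delta)^s$. Starting from $X^0=X_*+tY$, set
\[
g_n=\chi_n\FF(X^n),\qquad X^{n+1}=X^n+S_{\lambda_n}W_n,
\]
where $W_n$ is the correction of Step~1 for the pair $(X^n,g_n)$. Note that $g_n\in\VV$ by~\eqref{curlF}. As long as $X^n\in\UU$, we have $|g_n|_s\le C_s(2^n/\delta)^s|X^n|_{s+2}$. By~\eqref{W} it follows that, for $s\ge10$,
\begin{equation}\label{high}
|g_n|_{s-2}+|W_n|_{s-10}+\lambda_n^{-10}|X^{n+1}|_s\le C_s(2^n/\delta)^s|X^n|_s .
\end{equation}

\medskip\noindent\emph{Step 3: convergence.} We claim that, if $t$ is small, then for all $n$
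\begin{equation}\label{ind}
X^n\in\UU,\qquad |X^n|_{400}\le\lambda_n^{22},\qquad \norm{\FF(X^n)}_{C^0(K_{r_n})}\le\lambda_n^{-30}.
\end{equation}
This holds for $n=0$, because Proposition~\ref{formal} gives $|\FF(X^0)|\le C(\delta^M+t^2)=2C\lambda_0^{-32}$ on $K_\delta$. Assume it up to $n$, and write $\lambda=\lambda_n$. Since $\delta^{-400}=\lambda_0^{4/5}$, for small $t$ we have $C_{400}(2^n/\delta)^{400}\le\lambda_n$ for every $n$. Then~\eqref{high} gives
\[
|X^{n+1}|_{400}\le\lambda^{33}=\lambda_{n+1}^{22},\qquad |g_n|_{398}+|W_n|_{390}\le\lambda^{23}.
\]
Interpolating with $|g_n|_0\le\lambda^{-30}$, we get $|g_n|_6\le C\lambda^{-29}$. Hence, by~\eqref{W},
\begin{equation}\label{incr}
|X^{n+1}-X^n|_s\le C\lambda^{s-29},\qquad 0\le s\le10 .
\end{equation}
Summing these bounds, $|X^{n+1}-X^0|_{10}\le C\lambda_0^{-19}=Ct^{19/16}$, so $X^{n+1}\in\UU$.

On $K_{r_{n+1}}$ we have $\FF(X^n)=g_n$. As $\FF$ is a smooth differential operator of second order, Taylor's formula gives there
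\[
\FF(X^{n+1})=\bigl(g_n+\FF'(X^n)W_n\bigr)-\FF'(X^n)(W_n-S_\lambda W_n)+O\bigl(|X^{n+1}-X^n|_2^2\bigr).
\]
By~\eqref{approx}, the smoothing estimate and~\eqref{incr}, the three terms are bounded by $C\lambda^{-58}$, $C\lambda^{-365}$ and $C\lambda^{-54}$, respectively. Their sum is less than $\lambda^{-45}=\lambda_{n+1}^{-30}$, which proves~\eqref{ind}. Therefore $X^n$ converges in $C^{10}(K_\sigma)$ to a map $X$ with $\FF(X)=0$ on $K_{\delta/2}$ and $|X-X^0|_{10}\le Ct^{19/16}$. This map is admissible for small $t$.

\medskip\noindent\emph{Step 4: smoothness.} Fix $t$ and an integer $k\ge4$, and let $s=3k$. For large $n$ we have $C_s(2^n/\delta)^s\le\lambda_n$, so~\eqref{high} gives $|X^{n+1}|_s\le\lambda_n^{11}|X^n|_s$. It follows that $|X^n|_s\le C_{s,t}\lambda_n^{22}$, and so $|X^{n+1}-X^n|_s\le C_{s,t}\lambda_n^{33}$. Interpolation with the case $s=0$ of~\eqref{incr} yields $|X^{n+1}-X^n|_k\le C_{k,t}\lambda_n^{-25/3}$. This is summable, so $X\in C^k$ for every $k$.
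\end{proof}

\section{Proof of the main theorem}\label{S:proof}

Let $M=16000$. By Alexander's theorem and Lemma~\ref{braid}, for some $N\ge\max(2,M/\kappa)$ the given knot type is represented by an $N$-braid $\gamma$ that is a trigonometric polynomial with no frequency in $[-1,1]$. Set $\iota=1/(\kappa N)$, so that $\iota M\le1$. Propositions~\ref{formal} and~\ref{newton} provide, for small $t>0$, a smooth admissible solution $X$ of $\FF(X)=0$ on $K_{\delta/2}$. It satisfies $|\nabla X-\mathrm{Id}|\le\frac12$ and
\[
t^{-1}X(0,Z)=\gamma(Z)+O(t^{3/16})
\]
uniformly in $Z$. Fix $t$ so small that the segment joining $t^{-1}X(0,\cdot)$ to $\gamma$ consists of $N$-braids. Then the curve $\Phi(0,\cdot)$ is a knot of the given type.

It remains to choose a tube on which $\Phi$ is injective. If $\Phi(y,Z)=\Phi(y',Z')$, then $Z'=Z+2\pi k$ with $0\le k<N$, and $X(y,Z)=X(y',Z')$. When $k=0$, the bound on $\nabla X$ forces $y=y'$. When $k\ne0$, the distance between $X(0,Z)$ and $X(0,Z')$ has a positive lower bound, so the equality is impossible if $|y|,|y'|\le r$ and $r>0$ is small enough. For such an $r\le\delta/2$, the image $\Phi(K_r)$ is a smoothly embedded solid torus with core $\Phi(0,\cdot)$. Proposition~\ref{equil} endows it with the required equilibrium, whose slope is $1/(\iota N)=\kappa$. This proves Theorem~\ref{main}.\qed

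\end{document}
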